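\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,height=250mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\def\d{\partial}
\def\R{\mathbb R}
\def\Dx{\Delta_x}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\a{\alpha}
\def\E{\mathcal E}
\def\K{\mathcal K}
\def\G{\mathcal G}
\def\Y{\mathcal Y}
\def\PP{\mathcal P}
\def\one{\mathbf 1}
\def\jx{\langle x\rangle}

\begin{document}
\title[Non-uniqueness for fractional damped wave equation]{Non-uniqueness of classical solutions for super-quintic wave equation with fractional damping}
\author{Claude}
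\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that quintic growth is the exact threshold for uniqueness in the three-dimensional defocusing wave equation with damping $\gamma(-\Dx+1)^{1/2}\Dt u$, and that beyond it uniqueness fails even for classical solutions with smooth initial data. For every $\gamma>0$ and $q>4$ we find a smooth increasing non-linearity, whose ratio to $|u|^qu$ at infinity is as close to one as we wish, for which a dense set of $C^\infty$ data of finite energy produces a continuum of classical solutions. All of them satisfy the energy equality. For large $q$ the same holds for the pure power and for polynomials of odd degree $q+1$ with positive leading coefficient. There is no external force, and the domain is arbitrary, the whole space included.
\end{abstract}

\subjclass[2020]{35A02, 35L71, 35B33, 35R11}
\keywords{damped wave equation, fractional damping, critical exponent, non-uniqueness, classical solutions}
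\maketitle

\section{Introduction}
The subject of this paper is uniqueness for the problem
\begin{equation}\label{eq}
\begin{cases}
\Dt^2u+\gamma(-\Dx+1)^\theta\Dt u-\Dx u+\lambda_0u+f(u)=0,\quad x\in\Omega,\\
u|_{\d\Omega}=0,\quad (u,\Dt u)|_{t=0}=\xi,
\end{cases}
\end{equation}
with $\theta=\frac12$. Here $\Omega\subset\R^3$ is a bounded or unbounded domain and $\gamma,\lambda_0>0$. The non-linearity is smooth and obeys the usual dissipativity and growth conditions
\begin{equation}\label{f.class}
f(0)=0,\qquad -C+c|s|^q\le f'(s)\le C(1+|s|^q).
\end{equation}
The initial data belong to the energy space
\[
\E_q=\big(H^1_0(\Omega)\cap L^{q+2}(\Omega)\big)\times L^2(\Omega).
\]
Such equations describe media in which attenuation grows like a power of the frequency. The value $\theta=\frac12$ is the smallest one for which the linear semigroup is analytic (see \cite{CT}), and the only one for which inertia, damping and elasticity scale in the same way.

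We first recall what is known. Energy solutions exist for every $q$, and the question is for which $q$ they are unique. Kalantarov and Zelik \cite{KZ} proved uniqueness in bounded domains for all $q$ if $\theta\in[\frac34,1]$, and for $q<\frac{8\theta}{3-4\theta}$ if $\theta\in(\frac12,\frac34)$. The whole space is treated in \cite{CDY}. For $\theta=0$ there is a theory of the quintic case $q=4$ based on Strichartz estimates, see \cite{KSZ}.

For $\theta=\frac12$ uniqueness with $q\le4$ was proved by Savostianov and Zelik \cite{SZ} in bounded domains. Savostianov \cite{S} weakened the assumptions on $f$ and extended the result to infinite-energy solutions in unbounded domains. Both proofs rest on extra space-time regularity, such as $u\in L^4(0,T;L^{12})$. This regularity persists for $q>4$, but it was left open whether uniqueness does, see \cite[Remark 5.2]{S}. The introduction of \cite{SZ} points out that no example of blow-up or non-uniqueness was known under \eqref{f.class}, so that the critical exponent $q_*(\theta)$ might even be infinite. It is conjectured there that $q_*(\theta)=4$ for $\theta\in[0,\frac12]$.

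Supercritical phenomena are better understood for some other equations. For the undamped real defocusing wave equation we refer to the recent works \cite{CIP,SWZ} on blow-up. For the focusing heat equation, non-uniqueness from singular data goes back to \cite{HW}, see also \cite{GHLL}. Jia and \v Sver\'ak \cite{JS} showed how the instability of a self-similar solution leads to non-uniqueness for the Navier--Stokes equations. This was realised with an external force in \cite{ABC}, building on work of Vishik, and with computer assistance in \cite{HWY}. A cascade through a lacunary sequence of scales is used in \cite{CP}. In these examples of non-uniqueness the data or the force are singular.

Our aim is to prove that $q_*(\frac12)=4$ for every $\gamma>0$, and to do so with \emph{smooth data and classical solutions}. The main result is Theorem \ref{th.main}. For every $q>4$ it provides a monotone perturbation of $|s|^qs$, of arbitrarily small relative size and satisfying \eqref{f.class}, for which a dense set of data in $\E_q\cap C^\infty(\Omega)^2$ produces a continuum of solutions of class $C^2([0,T];C^\infty(\Omega))$. They are continuous in $\E_q$, satisfy the energy equality and belong to $L^4(0,T;L^{12})$. If $q\ge q_0(\gamma)$, no perturbation is needed. For instance, when $k$ is large, classical finite-energy solutions of
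\[
\Dt^2u+\gamma(-\Dx+1)^{\frac12}\Dt u-\Dx u+u+u^{2k+1}=0,\qquad x\in\R^3,
\]
are not determined by their initial data. Nothing of this kind can happen for $\gamma=0$, by finite speed of propagation, or for the heat equation with the same non-linearity, by monotonicity. Our data are unbounded and, as in Tikhonov's example for the heat equation, the difference between solutions enters from infinity (or from a boundary point). We do not treat the unperturbed power with $4<q<q_0(\gamma)$, nor the range $\theta<\frac12$.

The construction is as follows. The non-local damping allows a linear wave to attain its global maximum at a positive time, in a way which is non-degenerate in $t$ and very flat in $x$. If $f$ is steep near this maximal value, then the wave grazes the steep part and is hardly affected by it. Nevertheless $f'(u)$ is a short pulse with a large integral, which strongly amplifies small perturbations. This resembles the grazing singularity of impact oscillators found by Nordmark \cite{N}. We use one such wave at each scale $4^{-n}$, and their energies are summable precisely when $q>4$. Each pulse passes the perturbation to the next one through the tail of the fundamental solution, so that a perturbation can grow out of zero. Amplification on a sequence of intervals accumulating at $t=0$ is familiar from linear counterexamples such as \cite{CJS}. Here the coefficient has to be produced by an exact solution of an autonomous equation. The gain is large enough to pay for occasional long gaps between consecutive waves. Hence the waves need not accumulate at any point of $\Omega$, and the data are smooth.

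The paper is arranged in the following way. Section \ref{s.main} contains the definition of classical solutions and the main theorem. Kernel estimates for the linear problem are proved in Section \ref{s.lin}, and linear waves with a flat maximum are built in Section \ref{s.wave}. In Section \ref{s.ex} they are glued into an exact solution. Further solutions with the same data are found in Section \ref{s.nu}. Section \ref{s.reg} establishes their regularity and finishes the proof.

\section{Classical solutions and the main result}\label{s.main}
Let $A=-\Dx+1$ with Dirichlet boundary conditions, $\xi_u=(u,\Dt u)$, and
\[
E(\xi_u)=\int_\Omega\Big(\tfrac12|\Dt u|^2+\tfrac12|\nabla u|^2+\tfrac{\lambda_0}2u^2+\int_0^uf(s)\,ds\Big)dx.
\]

\begin{Def}\label{def.sol}
A distributional solution $u$ of \eqref{eq} is called classical on $[0,T]$ if
\[
u\in C^2([0,T];C^\infty(\Omega)),\qquad \xi_u\in C([0,T];\E_q),
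\]
and
\begin{equation}\label{energy}
E(\xi_u(t))+\gamma\int_0^t\|A^{\frac14}\Dt u\|^2_{L^2}\,ds=E(\xi),\qquad t\in[0,T].
\end{equation}
Here $C^\infty(\Omega)$ carries the topology of convergence on compact subsets of $\Omega$.
\end{Def}

\begin{theorem}\label{th.main}
Let $\gamma>0$, $q>4$ and $\kappa>0$. There is a function $H\in C^\infty(\R)$ with
\[
0\le H(s)\le\kappa|s|^{q+1},\qquad 0\le H'(s)\le C|s|^q,
\]
which has the following property. Let $\Omega\subset\R^3$ be any domain, $\lambda_0>0$, and let $f\in C^\infty(\R)$ satisfy
\[
f(0)=0,\qquad f'(s)=(q+1)|s|^q+H'(s)+o(|s|^q)\quad\text{as }|s|\to\infty.
\]
Then every non-empty open subset of $\E_q$ contains a datum $\xi\in C^\infty(\Omega)^2$ for which problem \eqref{eq} with $\theta=\frac12$ has a continuum of classical solutions on some interval $[0,T]$. They all satisfy
\begin{equation}\label{extra}
\|u(t)\|_{L^\infty(\Omega)}\le Ct^{-2/q},\qquad f(u)\in L^1(0,T;L^2(\Omega)),\qquad u\in L^4(0,T;L^{12}(\Omega)).
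\end{equation}
Moreover, there is $q_0=q_0(\gamma)$ such that for $q\ge q_0$ one can take $H=0$.
\end{theorem}

The function $f(s)=s(1+s^2)^{q/2}+H(s)$ is increasing and satisfies \eqref{f.class}. Thus the restriction $q\le4$ in the uniqueness theorem of \cite{S} cannot be relaxed for any $\gamma$. The proof works without change for $A=-\Dx$ and $\lambda_0=0$, which is the setting of the conjecture in \cite{SZ}.

We now describe the non-linearities. Multiplying $u$ by a constant we can give $|s|^qs$ any positive coefficient. Put
\[
p=q+1,\qquad \a=\frac2q\in\Big(0,\frac12\Big),\qquad a=\delta^{\frac18},
\]
where $\delta>0$ is small. Note that $\a p=2+\a$. We treat two cases together.

\emph{Case I (large $q$).} Here $\delta=1/p$, $\eb=0$ and $f_0(s)=h(s)=a|s|^qs$.

\emph{Case II (any $q>4$).} Fix a smooth function $h_0$ which equals $0$ on $(-\infty,-2]$, equals $1$ on $[2,\infty)$ and has positive derivative in between. For a small $\eb>0$ let
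\[
h(s)=a\,h_0\Big(\frac{s-1}\delta\Big),\qquad f_0(s)=\eb|s|^qs+\sum_{n\ge0}4^{n\a p}h(4^{-n\a}s).
\]
The sum is smooth and non-decreasing. It is bounded by $Cas_+^p$, and its derivative by $Ca\delta^{-1}s_+^q$. Since $\delta$ is chosen after $\eb$, its relative size $Ca/\eb$ can be made smaller than $\kappa$.

It suffices to consider $f$ such that
\begin{equation}\label{ftilde}
\tilde f(s):=f(s)+(\lambda_0-1)s=f_0(s)+f_1(s),\qquad f_1(0)=0,\quad f_1'(s)=o(|s|^q).
\end{equation}
The equation then reads $Lu=-\tilde f(u)$, where $L=\Dt^2+\gamma A^{1/2}\Dt+A$. Let $t_n=4^{-n}$. As $n\to\infty$,
\begin{equation}\label{f.scaled}
t_n^{2+\a}\tilde f(t_n^{-\a}s)=\eb|s|^qs+H_n(s)+h(s)+o(1)
\end{equation}
in $C^1$ on bounded subsets of $(-\infty,1+\delta]$. Here $H_n=0$ in Case I, and $H_n(s)=\sum_{j=1}^n4^{-j\a p}h(4^{j\a}s)$ in Case II. In the latter case $0\le H_n\le Ca$, and $H_n$ is constant for $s\ge4^{-\a}(1+2\delta)$. Finally, for $s\le1+\delta$ (with $s\ge0$ in Case I),
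\begin{equation}\label{h}
0\le h(s),\ \delta h'(s)\le Cae^{(s-1)/\delta},\qquad\quad \delta h'(s)\ge ca\quad\text{if }|s-1|\le\delta.
\end{equation}

\section{Pointwise estimates for the linear problem}\label{s.lin}
To allow for rescaling, in this section $A=-\Dx+m$ with $m\in[0,1]$. The constants do not depend on $m$ or $\Omega$. The solution of $Lu=F$ with data $\psi=(\psi_0,\psi_1)$ is $S\psi+\K F$, where
\[
S\psi=W(t)\psi_0+K(t)\psi_1,\qquad \K F=\int_0^tK(t-s)F(s)\,ds.
\]
Let $b_\pm$ be the roots of $b^2-\gamma b+1=0$ and $b(\sigma)=\sigma b_++(1-\sigma)b_-$. Then
\begin{equation}\label{KW}
K(t)=t\int_0^1e^{-tb(\sigma)A^{1/2}}d\sigma,\qquad W(t)=e^{-tb_-A^{1/2}}+b_-A^{\frac12}K(t).
\end{equation}
The subscript $0$ refers to the model case $\Omega=\R^3$, $m=0$. We write $z=(t,x)$ and
\[
P_t(x)=\frac t{\pi^2|z|^4},\qquad \bar K(z)=tP_t(x)\one_{t>0},
\]
so that $P_t$ is the Poisson kernel and $P_t*P_s=P_{t+s}$. Integration in \eqref{KW} gives
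\begin{equation}\label{K0}
K_0(t,x)=\frac{\gamma t^2}{2\pi^2\big((|x|^2-t^2)^2+\gamma^2t^2|x|^2\big)},\qquad c\bar K\le K_0\le C\bar K,\qquad \int_0^\infty K_0\,dt=\frac1{4\pi|x|}.
\end{equation}
In particular $K_0$ is positive for every $\gamma>0$. Let $R(x)=\min\{1,\operatorname{dist}(x,\d\Omega)\}$.

\begin{prop}\label{p.ker}
Let $x,y\in\Omega$, $z=(t,x-y)\ne0$ and $r=\min\{R(x),|z|/2\}$. For $j\le2$ and every multi-index $\beta$ the kernels of $K$ and $W$ satisfy
\begin{equation}\label{ker}
|\Dt^j\d_x^\beta K(t,x,y)|+|z|\,|\Dt^j\d_x^\beta W(t,x,y)|\le C_\beta r^{-|\beta|}\,t^{2-j}|z|^{-4}.
\end{equation}
Moreover,
\begin{equation}\label{ker.lim}
K(t,x,y)/K_0(z)\to1\quad\text{uniformly as }|z|/R(x)\to0.
\end{equation}
\end{prop}

\begin{proof}
The kernel $p_\zeta$ of $e^{-\zeta A}$ is dominated by the Gaussian when $\zeta>0$. By \cite[Theorem 3.4.8]{D}, in every sector $|\arg\zeta|\le\vartheta<\frac\pi2$ we therefore have $|p_\zeta(x,y)|\le C|\zeta|^{-3/2}e^{-c|x-y|^2/|\zeta|}$. The numbers $b(\sigma)$ lie in such a sector. For $w$ in it, the kernel of $e^{-wA^{1/2}}$ is given by the subordination formula
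\begin{equation}\label{sub}
\Pi_w(x,y)=\frac w{2\sqrt\pi}\int\zeta^{-\frac32}e^{-w^2/(4\zeta)}p_\zeta(x,y)\,d\zeta,
\end{equation}
in which we integrate over the ray $\arg\zeta=\arg w$. Hence $|\d_w^j\Pi_w|\le C_j(|w|+|x-y|)^{-3-j}$ for all $j$. Since $A^i\Pi_w=\d_w^{2i}\Pi_w$, interior elliptic estimates in the ball of radius $r$ about $x$ show that each $x$-derivative costs a factor $r^{-1}$.

By \eqref{KW} and $A^{1/2}\Pi_w=-\d_w\Pi_w$, the left-hand side of \eqref{ker} is thus at most $Cr^{-|\beta|}|z|^{-2-j}$. This proves \eqref{ker} if $j=2$ or $t\ge|x-y|$. The operators $K(0)$, $K'(0)$, $W(0)$, $W'(0)$ are multiples of the identity, so their kernels vanish for $x\ne y$. The remaining cases follow by integrating the bound for $j=2$ from $t=0$.

For \eqref{ker.lim} rescale so that $|z|=1$. Then $m\to0$ and the domain contains larger and larger balls about $x$. Therefore $p_\zeta$ tends to the Gaussian, for real $\zeta$ by domain monotonicity and for complex $\zeta$ by Vitali's theorem. Dominated convergence in \eqref{sub}, divided by $w$, gives $t^{-2}(K-K_0)\to0$. It remains to note that $t^{-2}K_0\ge c$.
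\end{proof}

For a ball $B$ centred at the origin put
\[
\omega^0(z)=\frac{t^2}{(1+|z|)^4},\qquad \omega(z)=\omega^0(z)+\frac{\one_B(x)}{(1+t)^2}.
\]

\begin{cor}\label{c.env}
Let $\psi\in C_0^\infty(B\cap\Omega)^2$.

(i) We have $|S\psi|\le C_\psi\,\omega$.

(ii) If $|F|\le\varphi(t)P_{1+t}(x)$ with $0\le\varphi\le2$ and $\int\varphi\,dt\le2$, then $|\K F|\le C\omega^0$.

(iii) If $m\to0$ and $\Omega$ contains larger and larger balls about the origin, then $S\psi-S_0\psi\to0$ uniformly, and with all derivatives on bounded sets.
\end{cor}

\begin{proof}
Part (i) is immediate from \eqref{ker}. In (ii), the bound $|K|\le C\bar K$ and the semigroup property give $|\K F|\le C\min\{t,t^2\}P_{1+t}\le C\omega^0$. In (iii), pointwise convergence follows from \eqref{ker.lim} and the formula $S\psi=\psi_0+K(t)\psi_1-\int_0^tK(s)A\psi_0\,ds$. All the functions $\Dt^iA^jS\psi$ are bounded in $L^2$ on bounded time intervals, so the derivatives converge locally as well. Uniformity follows from (i), because $\omega\to0$ at infinity.
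\end{proof}

\section{Linear waves with a flat maximum}\label{s.wave}
For a point $z_*=(t_*,0)$ define
\[
\rho(t,x)=(t-t_*)^2+|x|^{12},\qquad JY=\big(\d_x^\beta Y(z_*),\ \d_x^\beta\Dt Y(z_*)\big)_{|\beta|\le12}.
\]
We call $JY$ the jet of $Y$. By Taylor's formula, on a cylinder centred at $z_*$,
\begin{equation}\label{taylor}
JY=0\quad\Longrightarrow\quad|Y|\le C\rho\,\big(\|Y(t_*)\|_{C^{13}}+\|\Dt Y(t_*)\|_{C^{13}}+\|\Dt^2Y\|_{L^\infty}\big).
\end{equation}

\begin{prop}\label{p.wave}
Let $t_*=\frac34$. In each of the two cases there are $\psi\in C^\infty_0(\R^3)^2$, a finite-dimensional space $\PP\subset C_0^\infty(\R^3)^2$ and a closed cylinder $Q\subset(\frac12,1)\times\{|x|<1\}$ centred at $z_*$, all depending only on $\gamma$, with the following properties. The map $\pi\mapsto JS_0\pi$ is a bijection of $\PP$ onto the space of all jets. The wave $\Psi=S_0\psi$ satisfies
\begin{equation}\label{peak}
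c\rho\le1-\Psi\le C\rho\ \text{ in }Q,\qquad \nabla_{t,x}\Psi\ne0\ \text{ in }Q\setminus\{z_*\}.
\end{equation}
In Case I, $\Psi\ge\frac12$ in $Q$ and $|\Psi|\le c_0<1$ outside $Q$. In Case II,
\begin{equation}\label{negative}
\Psi+|S_0\pi|+c\,\omega^0\le0\quad\text{outside }Q,\qquad\text{for all }\pi\in\PP\text{ with }|\pi|\le c.
\end{equation}
\end{prop}

\begin{proof}
Fix $\chi\in C_0^\infty(\R^3)$ with $0\le\chi\le1$ and $\chi=1$ near the origin.

\emph{Step 1: a maximum at $t=0$.} Let $\nu\in C_0^\infty(\R^3)$ be radial, non-negative and equal to a positive multiple of $|x|^{10}$ near the origin. Its Newton potential $\phi_0=(-\Dx)^{-1}\nu$ is positive, strictly decreasing in $|x|$, and equal to $c/|x|$ for large $|x|$. After a multiplication and a dilation, $\phi_0=1-|x|^{12}$ near the origin. Let $\phi_1\in C^\infty_0(\R^3\setminus\{0\})$ be non-negative, non-zero and so small that $K_0(t)*\phi_1\le\frac12$. By \eqref{K0}, the wave with data $(\phi_0,-\phi_1)$ is
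\[
\Phi(t)=\int_t^\infty K_0(s)*\nu\,ds-K_0(t)*\phi_1.
\]
The first term is positive, at most $\phi_0$, and strictly decreasing in $t$. Hence $\sup|\Phi|<1$ outside every neighbourhood of $(0,0)$. Moreover, the equation gives
\[
\Dt^2\Phi(0,0)=\gamma(-\Dx)^{\frac12}\phi_1(0)=-\frac\gamma{\pi^2}\int\frac{\phi_1(y)}{|y|^4}\,dy<0.
\]

\emph{Step 2: Case I.} Let $\PP$ consist of the pairs of polynomials of degree at most $12$, multiplied by $\chi$. The map $JS_0$ is bijective on $\PP$ if $t_*=0$, so it has a uniformly bounded inverse for small $t_*\ge0$. Put
\[
\Psi=S_0\big(\chi(\cdot/M)\phi_0,-\phi_1\big)+S_0\pi,
\]
where $\pi\in\PP$ is chosen so that the jet of $\Psi$ at $(t_*,0)$ equals the jet of $\Phi$ at $(0,0)$.

The function $\phi=(1-\chi(\cdot/M))\phi_0$ satisfies $|\Dx\phi|\le CM^{-3}\one_{|x|\le CM}$. Positivity of $K_0$ gives $|W_0(t)\phi|\le(-\Dx)^{-1}|\Dx\phi|\le C/M$. Also $\Dx\phi\to0$ in every $H^s$ as $M\to\infty$. Consequently, as $M\to\infty$ and $t_*\to0$, we have $\pi\to0$, and $\Psi\to\Phi$ uniformly and in $C^\infty_{loc}$.

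By the choice of the jet,
\[
\Psi=1-|x|^{12}-b(t-t_*)^2+D_0(x)+(t-t_*)D_1(x)+(t-t_*)^2D_2(t,x).
\]
Here $b\to-\frac12\Dt^2\Phi(0,0)>0$, the functions $D_i$ stay bounded in $C^\infty_{loc}$, $D_0$ and $D_1$ are $O(|x|^{13})$, and $D_2(z_*)=0$. Let $X=\frac12(t-t_*)\Dt+\frac1{12}x\cdot\nabla$. In a neighbourhood of $(0,0)$ which does not depend on $M$ and $t_*$ we get
\begin{equation}\label{euler}
c\rho\le1-\Psi\le C\rho,\qquad -X\Psi\ge c\rho.
\end{equation}
Outside this neighbourhood $\sup|\Psi|<1$ by uniform convergence. Fix a large $M$ and a small $t_*>0$. The model equation is invariant under dilations of $(t,x)$, so we may dilate $\Psi$ and $\PP$ to get $t_*=\frac34$. Any small cylinder $Q$ then has the required properties.

\emph{Step 3: Case II.} Keep $\Psi$, $\PP$, $Q$, $c_0$ from Step 2, and let $B$ contain the supports of all their data. By \eqref{K0}, $K_0(t)*\chi\ge c\,\omega^0$. By Corollary \ref{c.env}(i) and $W_0(t)\chi=\chi+O(t^2)$, we have $W_0(t)\chi\ge-C\omega^0$. Hence, for a large constant $C_1$, the wave $\Sigma=S_0(\chi,C_1\chi)$ satisfies $\Sigma\ge\omega^0$ and $\Sigma(0)=1$.

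The waves $\Sigma_M(z)=\Sigma(z/M)$ tend to $1$ in $C^\infty_{loc}$ as $M\to\infty$. They satisfy $\Sigma_M\ge\frac12$ for $|z|\le cM$, and $\Sigma_M\ge c'M^2\omega$ for $|z|\ge cM$. Fix $\ell\in(c_0,1)$, and choose $\pi_M\in\PP$ so that $Y=S_0\pi_M-\ell(\Sigma_M-1)$ has zero jet. Then $\pi_M\to0$. Put
\[
\tilde\Psi=\frac{\Psi-\ell\Sigma_M+S_0\pi_M}{1-\ell}=1-\frac{1-\Psi-Y}{1-\ell}.
\]
Since $JY=J(XY)=0$ and $Y\to0$ in $C^\infty(Q)$, it follows from \eqref{taylor} that $\tilde\Psi$ satisfies \eqref{euler} in $Q$ for large $M$. Outside $Q$ we have $\Psi\le\min\{c_0,C\omega\}$, so the lower bounds for $\Sigma_M$ give $\tilde\Psi\le-c\,\omega$ there. As $|S_0\pi|\le C|\pi|\omega$, the wave $\tilde\Psi$ satisfies \eqref{negative}.
\end{proof}

\section{Existence of a grazing solution}\label{s.ex}
Fix $\xi^0\in C_0^\infty(\Omega)^2$. Such data are dense in $\E_q$, and $\xi$ will be close to $\xi^0$. From now on the ball $B$ in the definition of $\omega$ contains the supports of $\psi$ and of the elements of $\PP$. We choose the parameters in the order
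\[
\mu,\qquad\eb,\qquad\delta,\qquad T,\qquad 1/n_0,
\]
each sufficiently small in terms of the previous ones. In Case I, $\eb=0$ and the smallness of $\delta$ means that $q\ge q_0(\gamma)$. Only $T$ and $n_0$ depend on $\Omega$, $f_1$ and $\xi^0$.

The constants $C,c$ depend only on $\gamma$, and in Case II also on $q$. The constants $C'$ may depend on everything except $T$ and $n_0$. We write $o(1)$ for quantities which tend to zero as $n_0\to\infty$, uniformly in $n\ge n_0$.

Let $x_{n_0}$ be a fixed point of $\Omega$. For $n\ge n_0$ put
\[
x_{n+1}=x_n+(d_n,0,0),\qquad d_n=\begin{cases}R(x_n)/k,&\text{if }n=2^k\text{ for some }k,\\ t_n/\mu,&\text{otherwise.}\end{cases}
\]
We call the steps with $n=2^k$ jumps. The \emph{$n$-th coordinates} are $(t/t_n,(x-x_n)/t_n)$. When passing to them we multiply solutions by $t_n^\a$, right-hand sides by $t_n^{2+\a}$ and potentials by $t_n^2$. Section \ref{s.lin} applies in these coordinates with $m=t_n^2$. We denote by $Q_n$ the set which is $Q$ in the $n$-th coordinates, and put $\omega_n=\omega(t/t_n,(x-x_n)/t_n)$.

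\begin{lemma}\label{l.geom}
We have $d_n\ge t_n/\mu$ and $d_n/R(x_n)=o(1)$, and the sequence $x_n$ leaves every compact subset of $\Omega$. For $j>n$,
\begin{equation}\label{product}
\prod_{i=n}^{j-1}\frac{t_i}{d_i}\ge\Big(\frac\mu{64}\Big)^{j-n}\frac{t_n}{|x_j-x_n|}.
\end{equation}
At every point $(t,x)$, the sum of all the numbers $\omega_n^{1/2}$ except the largest one is at most $C\mu$.
\end{lemma}

\begin{proof}
We claim that $R(x_n)\ge R(x_{n_0})/n$. Indeed, $R$ is $1$-Lipschitz. As long as the claim holds, the ordinary steps together reduce $R$ by a factor of at most $2$. Each of the at most $1+\log_2(n/n_0)$ jumps does the same. This proves the claim by induction, and with it the two bounds for $d_n$. The points $x_n$ move monotonically along a line. They cannot converge to a point of $\Omega$, since then $\sum d_n\ge c\sum1/k=\infty$.

In \eqref{product} every ordinary step contributes $\mu$. The first jump contributes at least $4^{-(j-n)}t_n/|x_j-x_n|$. If there is no jump, we use $t_n\le|x_j-x_n|$ instead. Every later jump $i$ contributes at least $4^{-i}=16^{-(i-i/2)}$, where $i/2$ is the preceding jump. So the later jumps together contribute at least $16^{-(j-n)}$.

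Finally, the balls $|x-x_n|<t_n/(2\mu)$ are disjoint. Outside the $n$-th ball we have $\omega_n^{1/2}\le Ct\,t_n(t+t_n/\mu)^{-2}$, and the sum of these bounds over $n$ is at most $C\mu$.
\end{proof}

Fix cylinders $Q=U_0\Supset U_1\Supset\dots\Supset U_{16}$ centred at $z_*$. In Case II we require $\inf_{U_1}\Psi>4^{-\a}$. Put
\[
[F]=\sum_{j=1}^{16}\|F\|_{L^\infty_tH^j_x(U_j)},\qquad
\|Y\|_\Y=\|Y\|_{C^1(Q)}+[Y]+\|\Dt Y\|_{L^\infty_tH^{15}_x(U_{16})}+\|\Dt^2Y\|_{L^\infty(U_{16})}.
\]
By \eqref{taylor}, if $JY=0$ then $|Y|\le C\|Y\|_\Y\,\rho$ in $Q$.

\begin{lemma}\label{l.loc}
In the $n$-th coordinates,
\[
\|\K F\|_\Y\le C\Big([F]+\|F\|_{L^\infty(\{\frac14<t<1,\ |x|<2\})}+\int_0^1\!\!\int\jx^{-4}|F|\,dx\,dt\Big).
\]
The bound for $\|\K F\|_{C^1(Q)}$ holds without the term $[F]$.
\end{lemma}

\begin{proof}
By \eqref{ker}, the kernel $K(t-s,x,y)$ and its first derivatives are $O(|z|^{-3})$ near the singularity, which is integrable in $\R^4$. Away from it they are $O(\langle y\rangle^{-4})$. This gives the bound in $C^1(Q)$.

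Let $\chi_j$ be a cut-off function supported in $U_{j-1}$ and equal to one near $U_j$. On $U_j$ we can differentiate $\K((1-\chi_j)F)$ under the integral sign, twice in $t$ and any number of times in $x$. No boundary terms appear, because $K$ and $\Dt K$ vanish off the diagonal at $t=0$. So this part is controlled by \eqref{ker}.

The function $\chi_jF$ is bounded in $L^\infty_tD(A^{(j-1)/2})$. The operators $K(t)$, $A^{1/2}K(t)$ and $K'(t)$ are bounded in $L^2$ for $t\le1$. Hence $\K(\chi_jF)$ is bounded in $C_tD(A^{j/2})\cap C^1_tD(A^{(j-1)/2})$, and its second time derivative is controlled by the equation. Interior elliptic regularity completes the proof.
\end{proof}

\begin{theorem}\label{th.ex}
There are $\pi_n\in\PP$, $|\pi_n|\le C\mu$, with the following property. Let $\xi=\xi^0+\sum_{n\ge n_0}\xi_n$, where $\xi_n$ is the datum which equals $\psi+\pi_n$ in the $n$-th coordinates. Then the equation $u=S\xi-\K\tilde f(u)$ has a solution on $[0,T]$ such that
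\begin{equation}\label{u.glob}
|u|\le C'\jx^{-4}+C\sum_nt_n^{-\a}\omega_n,\qquad \tilde f(u)\in L^\infty(0,T;L^1)\cap L^1(0,T;L^2).
\end{equation}
In the $n$-th coordinates it satisfies
\begin{equation}\label{u.in}
c\rho-\frac\delta4\le1-u\le C\rho+\frac\delta4\ \text{ in }Q,\qquad\|u-\Psi\|_{C^1(Q)}\le C\mu.
\end{equation}
Outside $\bigcup Q_n$ it satisfies
\begin{equation}\label{u.out}
|\tilde f'(u+s)|\le\mu t^{-2}\qquad\text{for }|s|\le1.
\end{equation}
\end{theorem}

\begin{proof}
We apply the Schauder--Tikhonov theorem to the right-hand side of the equation. The $\pi_n$ are used to keep all the maxima flat.

\emph{Step 1: the unknowns.} Let $\tau=\delta^{1/2}\log\frac1\delta$. In the $n$-th coordinates, where $0<t<T/t_n$, put
\[
E_n=\big((1+t)^{-2}+t_n/T\big)P_{1+t}(x).
\]
Consider families consisting of a function $e^0$ and of triples $(g_n,r_n,e_n)$, $n\ge n_0$. We require that $g_n$ and $r_n$ vanish outside $Q_n$, that $e^0$ and all $e_n$ vanish on $\bigcup_jQ_j$, that $|e^0|\le T^{-1}\jx^{-4}$, and that in the $n$-th coordinates
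\begin{equation}\label{set}
\|g_n\|_{L^\infty}+[g_n]\le\mu,\qquad|r_n|\le a^{\frac12}\one_{t\ge t_*-\tau}+\delta^2,\qquad|e_n|\le\mu E_n.
\end{equation}
These families form a convex set $\mathcal F$, which is compact and metrizable in the product of the weak-$*$ topologies. The sum $F_n=g_n+r_n+e_n$ satisfies $|F_n|\le C\mu E_n$, so Corollary \ref{c.env}(ii) applies to it.

Given such a family and a bounded sequence $\pi_n\in\PP$, let $Z_n=S(\psi+\pi_n)-\K F_n$, computed in the $n$-th coordinates. Define
\[
u=u^0+w,\qquad u^0=S\xi^0-\K e^0,\qquad w(t,x)=\sum_nt_n^{-\a}Z_n\Big(\frac t{t_n},\frac{x-x_n}{t_n}\Big).
\]
Note that $|u^0|\le C'\jx^{-4}$.

\emph{Step 2: the choice of $\pi_n$.} In the $n$-th coordinates write
\[
u=\Psi+Y_n-\K r_n,\qquad Y_n=S_0\pi_n+R_n.
\]
We claim that
\begin{equation}\label{Rn}
\|R_n\|_\Y\le C\mu\big(1+\sup_j|\pi_j|\big).
\end{equation}
The term $(S-S_0)(\psi+\pi_n)$ is $o(1)(1+|\pi_n|)$ by Corollary \ref{c.env}(iii), and $u^0$ contributes $o(1)$. For $j\ne n$ the datum $\xi_j$ is supported at distance at least $c\mu^{-1}\max\{1,4^{n-j}\}$ from $Q$. By \eqref{ker} it contributes at most $C\mu4^{-|j-n|}(1+|\pi_j|)$.

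To the right-hand sides we apply Lemma \ref{l.loc}. Apart from $g_n$, those which enter $R_n$ vanish on $Q$. In the $n$-th coordinates, $F_j$ with $j\le n$ is bounded by $C\mu4^{-2(n-j)}$. For $j>n$ its $L^1$-norm is at most $C\mu4^{(\a-2)(j-n)}$, and on $\{t>\frac14\}$ it is bounded by $C\mu4^{(\a-1)(j-n)}$. Summation over $j$ proves \eqref{Rn}.

The $R_n$ depend affinely on $(\pi_j)$. By \eqref{Rn} and the invertibility of $JS_0$, the system $JY_n=0$, $n\ge n_0$, has a unique bounded solution $(\pi_n)$. We fix this solution. Then
\[
|\pi_n|+\|Y_n\|_\Y\le C\mu,\qquad|Y_n|\le C\mu\rho\quad\text{in }Q.
\]
Since $\int\bar K\,dx=t$, we also have in $Q$
\begin{equation}\label{Kr}
|\K r_n|\le Ca^{\frac12}(t-t_*+\tau)_+^2+C\delta^2\le Ca^{\frac12}\rho+\frac\delta4.
\end{equation}
Together with \eqref{peak} and Lemma \ref{l.loc} this gives \eqref{u.in}. Moreover, by Corollary \ref{c.env},
\begin{equation}\label{Zn}
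|Z_n|\le C\omega,\qquad|Z_n-\Psi|\le|S_0\pi_n|+C\mu\,\omega^0+o(1).
\end{equation}

\emph{Step 3: the non-linearity inside $Q_n$.} In the $n$-th coordinates define, on $Q$,
\[
\hat g_n=\eb|\Psi+Y_n|^q(\Psi+Y_n)+H_n(u),\qquad\hat r_n=t_n^{2+\a}\tilde f(t_n^{-\a}u)-\hat g_n.
\]
In Case I, $\hat g_n=0$. In Case II the function $H_n(u)$ is constant on $U_1$, and $\Psi+Y_n\ge4^{-\a}$ there. The Moser composition estimate gives $\|\hat g_n\|_{L^\infty}+[\hat g_n]\le C(\eb+a)\le\mu$. By \eqref{f.scaled}, \eqref{h} and \eqref{u.in},
\[
|\hat r_n|\le Cae^{-c\rho/\delta}+C\eb|\K r_n|+o(1).
\]
For $t<t_*-\tau$ we have $\rho/\delta\ge\log^2\delta$. Hence, by the first inequality in \eqref{Kr}, the function $\hat r_n$ satisfies \eqref{set}.

\emph{Step 4: the non-linearity outside $\bigcup Q_n$.} Put $\Xi=\sum_nt_n^{-2-\a}\omega_n^3$. Since $\omega\le C(1+t)^{-2}$, we have $\Xi\le Ct^{-2-\a}$. For any numbers $0\le b_n\le C\omega_n$, H\"older's inequality gives
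\begin{equation}\label{holder}
\Big(\sum_nt_n^{-\a}b_n\Big)^p\le\Big(\sum_nb_n^{1-\a}\Big)^q\sum_nt_n^{-2-\a}b_n^3\le C\Big(\sum_nb_n^{1-\a}\Big)^q\,\Xi.
\end{equation}
In Case I take $b_n=|Z_n|$. By \eqref{Zn}, Proposition \ref{p.wave} and Lemma \ref{l.geom},
\[
\sum_nb_n^{1-\a}\le(c_0+C\mu)^{\frac12}+C\mu\le c_1<1,
\]
where $c_1$ depends only on $\gamma$. Thus $|w|^p\le Cc_1^q\,\Xi$.

In Case II the same choice gives $|w|^p\le C\Xi$. In addition, \eqref{negative} and \eqref{Zn} show that $(Z_n)_+\le\min\{o(1),C\omega\}$ outside $Q$. Since $1-\a>\frac12$, the choice $b_n=(Z_n)_+$ gives $w_+^p\le o(1)\Xi$.

We now use the growth bounds for $f_0$, condition \eqref{ftilde}, and the inequality $(s_1+s_2)^k\le3s_1^k+C's_2^k$ for $s_i\ge0$, $k\in\{q,p\}$. They yield
\[
|\tilde f(u)|\le\eta\,\Xi+C'|w|+C'\jx^{-4},\qquad|\tilde f'(u+s)|\le\eta t^{-2}+C'\quad(|s|\le1),
\]
with $\eta=Cp\,c_1^{q/2}$ in Case I and $\eta=C\eb+o(1)$ in Case II. In both cases $\eta/\mu$ is as small as we wish. Since $T$ is small, \eqref{u.out} follows.

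In the $n$-th coordinates we have
\[
\omega^3\le C(1+t)^{-2}P_{1+t},\qquad t_n^2\omega\le Ct_n^2(1+t)P_{1+t}\le CT^2(t_n/T)P_{1+t}.
\]
Therefore, for small $T$, the function $|\tilde f(u)|$ does not exceed the sum of the majorants prescribed in Step 1 for $e^0$ and the $e_n$. We split $\tilde f(u)=\hat e^0+\sum\hat e_n$ outside $\bigcup Q_n$ in proportion to these majorants.

\emph{Step 5: the fixed point.} We have defined a map of $\mathcal F$ into itself, and it remains to check its continuity. Let a sequence converge in $\mathcal F$. Along a subsequence each $\pi_n$ converges. The kernel of $\K$ is integrable and the series defining $w$ is dominated, so $u$ and the $Y_n$ converge pointwise. The $Y_n$ are bounded in $\Y$, hence their jets converge too. By the uniqueness in Step 2, the limits of the $\pi_n$ are those which correspond to the limit family. Dominated convergence now gives continuity.

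At a fixed point we have $\tilde f(u)=e^0+\sum F_n$, so $u$ is a solution. In the original variables
\[
\|F_n\|_{L^\infty L^1}\le Ct_n^{1-\a},\qquad\|F_n\|_{L^1L^2}\le Ct_n^{\frac12-\a}.
\]
Together with \eqref{Zn} this proves \eqref{u.glob}.
\end{proof}

\section{Non-uniqueness}\label{s.nu}
Let $u$ be the solution from Theorem \ref{th.ex}. We look for other solutions in the form $u+v$. For a measurable function $v$ put $\hat v=\max\{-1,\min\{v,1\}\}$ and
\[
V[v]=\int_0^1\tilde f'(u+\sigma\hat v)\,d\sigma.
\]
If $|v|\le1$, then $\tilde f(u+v)-\tilde f(u)=V[v]v$. By \eqref{u.glob}, $|u|\le C't^{-\a}$ and $|V[v]|\le C't^{-2}$.

Let $G_n$ be the part of $Q_n$ on which $|t-t_*|\le\tau$ in the $n$-th coordinates. In these coordinates define the $n$-th pulse by
\[
V_n[v]=\one_{G_n}\int_0^1h'(u+\sigma\hat v)\,d\sigma.
\]
There $|\hat v|\le t_n^\a\le\delta/4$. By \eqref{h} and \eqref{u.in}, we have $0\le V_n\le Ca\delta^{-1}e^{-c\rho/\delta}$, and $V_n\ge ca\delta^{-1}$ on $\{\rho\le c\delta\}$. Both $\int e^{-c\rho/\delta}dz$ and the measure of $\{\rho\le c\delta\}$ are of order $\delta^{3/4}$. Since $a\delta^{-1/4}=a^{-1}$, in the original variables
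\begin{equation}\label{pulse}
\frac{c\,t_n^2}a\le\int V_n\,dz\le\frac{Ct_n^2}a,\qquad\quad\sup_{G_n}\bar K*V_n\le\frac{Ca\tau^2}\delta=Ca\log^2\delta.
\end{equation}
Thus a pulse has a large integral, while its action on itself is small. We first show that the rest of the potential, $V^*=V-\sum_nV_n$, is harmless. The argument is a standard one for perturbations of integral kernels, compare \cite{BHJ}.

\begin{lemma}\label{l.green}
For every $v$, the kernel of the operator $\G=\sum_{i\ge0}(-\K V^*[v])^i\K$ satisfies
\[
|\G(z,z')-K(t-t',x,x')|\le C\mu\,(t/t')^{\frac12}\bar K(z-z'),\qquad0<t'<t\le T.
\]
\end{lemma}

\begin{proof}
We claim that for every integer $n$,
\begin{equation}\label{3p}
\int_{t_{n+1}<t''\le t_n}\bar K(z-z'')\,|V^*(z'')|\,\bar K(z''-z')\,dz''\le C\mu\bar K(z-z').
\end{equation}
Pass to the $n$-th coordinates if $n\ge n_0$. By \eqref{f.scaled}, \eqref{h}, \eqref{u.in} and \eqref{u.out}, on this time interval $|V^*|\le C\mu t^{-2}+V^\flat$. Here $V^\flat=0$ in Case I or if $n<n_0$. Otherwise
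\[
V^\flat=\frac{Ca}\delta\sum_{j\ge1}4^{-2j}\one_{\Gamma_j},\qquad\Gamma_j=Q\cap\{|u-4^{-j\a}|\le3\delta\}.
\]
By the semigroup property of $P_t$, the term $C\mu t^{-2}$ contributes to \eqref{3p} at most
\[
C\mu P_{t-t'}(x-x')\int(t-t'')_+(t''-t')_+\frac{dt''}{t''^2}\le C\mu\bar K(z-z').
\]

For $V^\flat$ we use the inequality
\[
\bar K(z-z'')\bar K(z''-z')\le C\bar K(z-z')\big(|z-z''|^{-2}+|z''-z'|^{-2}\big).
\]
It holds because one of the two distances on the right is at least $|z-z'|/2$. The sets $\Gamma_j$ stay at a fixed distance from $z_*$. By \eqref{peak} and \eqref{u.in}, they are covered by a fixed finite family of boxes, on each of which (within $Q$) one partial derivative of $u$ has modulus at least $c$. In such a box $\Gamma_j$ meets every line in the corresponding direction in a set of length at most $C\delta$. The function $|\cdot|^{-2}$ is locally integrable in the three remaining variables. Hence
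\[
\sup_z\int V^\flat(z'')|z-z''|^{-2}dz''\le Ca\le\mu,
\]
and \eqref{3p} follows.

The interval $(t',t)$ meets $k\le2+\log_4(t/t')$ of the intervals $(t_{n+1},t_n]$. In the $i$-th term of the series, the $i$ ordered intermediate times can be distributed among them in $\binom{i+k-1}i$ ways. By \eqref{3p} and $|K|\le C\bar K$, each distribution contributes at most $C(C\mu)^i\bar K(z-z')$. The sum over $i\ge1$ is therefore at most
\[
C\big((1-C\mu)^{-k}-1\big)\bar K\le C\mu2^k\bar K.\qedhere
\]
\end{proof}

\begin{theorem}\label{th.nu}
For every sufficiently small $\beta>0$ the equation $v=-\K\big(\tilde f(u+v)-\tilde f(u)\big)$ has a solution on $[0,T]$ such that
\begin{equation}\label{v}
\sup_{G_{n_0}}|v|=\beta,\qquad\|v(t)\|_{L^1\cap L^\infty}\le C''\beta t^3,
\end{equation}
where $C''$ does not depend on $\beta$.
\end{theorem}

\begin{proof}
\emph{Step 1: approximations.} For $N>n_0$ and $s\ge0$ let $v$ vanish for $t\le t_{N+1}$ and solve
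\begin{equation}\label{approx}
v=-\K\Big(V^*[v]v+\sum_{n=n_0}^N\sigma_n\Big),\qquad\sigma_N=sV_N[0],\qquad\sigma_n=V_n[v]v\quad(n<N).
\end{equation}
For $t\ge t_{N+1}$ the right-hand side is globally Lipschitz in $v$. So there is a unique bounded solution. It depends continuously on $s$ and vanishes for $s=0$. With $\G$ from Lemma \ref{l.green},
\[
v=-\sum_n\G\sigma_n.
\]

\emph{Step 2: amplification.} Let $s>0$ and $m_n=\int|\sigma_n|\,dz$. We prove by downward induction that each $\sigma_n$ has constant sign, and that for $n<N$
\begin{equation}\label{ind}
c\,\frac{t_n^2}{d_n^4}m_{n+1}\le|v|\le C\frac{t_n^2}{d_n^4}m_{n+1}\ \text{ on }G_n,\qquad m_n\ge\frac ca\Big(\frac{t_n}{d_n}\Big)^4m_{n+1}.
\end{equation}
The function $\sigma_N$ is non-negative. Assume that the claim holds for all indices greater than $n$. By causality only the $\sigma_j$ with $j\ge n$ contribute to $v$ on $G_n$.

Points of $G_n$ and $G_{n+1}$ are separated by a time of order $t_n$ and a distance of order $d_n$. By \eqref{K0}, \eqref{ker.lim} and Lemmas \ref{l.geom} and \ref{l.green},
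\[
c\,t_n^2d_n^{-4}\le\G\le Ct_n^2d_n^{-4}\qquad\text{on }G_n\times G_{n+1}.
\]
Hence $\G\sigma_{n+1}$ has constant sign on $G_n$, and its modulus is comparable with $M_n:=t_n^2d_n^{-4}m_{n+1}$.

For $j\ge n+2$, Lemma \ref{l.green}, the induction hypothesis and \eqref{product} give on $G_n$
\begin{multline*}
\frac{|\G\sigma_j|}{M_n}\le C2^{j-n}\frac{d_n^4}{|x_j-x_n|^4}\,\frac{m_j}{m_{n+1}}\\
\le C2^{j-n}(Ca)^{j-n-1}\frac{t_n^4}{|x_j-x_n|^4}\prod_{i=n}^{j-1}\Big(\frac{d_i}{t_i}\Big)^4\le(C\mu^{-4})^{j-n}a^{j-n-1}.
\end{multline*}
The sum of these bounds over $j\ge n+2$ is at most $C\mu^{-8}a$. Finally, by \eqref{pulse},
\[
|\G\sigma_n|\le Ca\log^2\delta\,\sup_{G_n}|v|\qquad\text{on }G_n.
\]
For small $\delta$ the term $\G\sigma_{n+1}$ therefore dominates all the others together. This proves the first part of \eqref{ind} and shows that $v$, and hence $\sigma_n$, has constant sign on $G_n$. The second part follows from \eqref{pulse}. The constants in \eqref{ind} come only from the bounds for $\G$ and from \eqref{pulse}, so they do not deteriorate along the induction.

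\emph{Step 3: passage to the limit.} Let $v_n=\sup_{G_n}|v|$ for $n<N$, and $v_N=s$. By \eqref{pulse} and \eqref{ind}, $v_n$ is comparable with $a\,t_n^{-2}m_n$. Using \eqref{ind}, \eqref{product} and $|x_n-x_{n_0}|\le2^{n-n_0}$, we find for small $\delta$
\begin{equation}\label{decay}
v_n\le Ct_{n_0}^{-4}(C\mu^{-4}a)^{n-n_0}v_{n_0}\le C''t_n^3\,v_{n_0},
\end{equation}
where $C''$ does not depend on $N$ or $s$. In particular $v_{n_0}\to\infty$ as $s\to\infty$. By continuity we can choose $s$ so that $v_{n_0}=\beta$.

By Lemma \ref{l.green} and Corollary \ref{c.env}(ii), whose proof applies to $\bar K$,
\[
|\G\sigma_n|\le C'v_n(t/t_n)^{\frac12}\omega_n\one_{t\ge t_n/2}.
\]
The norm of the right-hand side in $L^1(\Omega)\cap L^\infty(\Omega)$ is at most $C'v_n\one_{t\ge t_n/2}$. Summing over $n$ and using \eqref{decay}, we obtain \eqref{v} uniformly in $N$. For small $\beta$ we have $|v|\le1$, so the truncation is not active.

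The right-hand sides in \eqref{approx} are bounded in $L^\infty$ uniformly in $N$. For $t>t_N$ they equal $\tilde f(u+v)-\tilde f(u)$. Along a subsequence they converge weakly-$*$. Then the functions $v$ converge pointwise, and by Lemma \ref{l.loc} uniformly on $G_{n_0}$. The limit has all the required properties.
\end{proof}

\section{Regularity of the solutions}\label{s.reg}
It remains to check that the data and the solutions are as stated.

\begin{proof}[Proof of Theorem \ref{th.main}]
By Lemma \ref{l.geom} the supports of the $\xi_n$ form a locally finite family in $\Omega$, so $\xi\in C^\infty(\Omega)^2$. Clearly $\xi\in L^1(\Omega)^2$. Further,
\[
\|\xi_n\|_{\E_q}\le C\big(t_n^{\frac12-\a}+t_n^{\frac3{q+2}-\a}\big),
\]
and both exponents are positive because $q>4$. Hence $\xi\in\E_q$ and $\|\xi-\xi^0\|_{\E_q}=o(1)$.

Theorems \ref{th.ex} and \ref{th.nu} give solutions $U=u+v$ of $U=S\xi-\K\tilde f(U)$. They are distinct for distinct $\beta$. By \eqref{u.glob}, \eqref{v} and $|V[v]|\le C't^{-2}$, we have $|U|\le C't^{-\a}$ and
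\[
F:=\tilde f(U)\in L^\infty(0,T;L^1)\cap L^1(0,T;L^2).
\]
The linear theory now shows that $U$ is a distributional solution, that $\xi_U\in C([0,T];H_0^1\times L^2)$, and that the linear energy identity with right-hand side $-F$ holds. The inequality $\|U\|^4_{L^{12}}\le\|U\|_{L^\infty}^2\|U\|^2_{L^6}$ and $2\a<1$ complete the proof of \eqref{extra}.

By \eqref{u.glob},
\[
\sup_{t\le T}|u(t,x)|\le C'\jx^{-4}+C\sum_nt_n^{-\a}\Big(1+\frac{|x-x_n|}{t_n}\Big)^{-2}.
\]
The right-hand side is locally bounded in $\Omega$ and belongs to $L^{q+2}(\Omega)$. Together with \eqref{v}, this shows that $U$ is locally bounded on $[0,T]\times\Omega$ and continuous in $t$ with values in $L^{q+2}$. On $[s,t]$ with $s>0$ the solution is bounded, so the chain rule turns the linear energy identity into the non-linear one. Letting $s\to0$ gives \eqref{energy}.

Finally, let $\chi\in C_0^\infty(\Omega)$ be equal to one near a closed ball $B'\subset\Omega$. By \eqref{ker}, as in the proof of Lemma \ref{l.loc}, the functions $S((1-\chi)\xi)$ and $\K((1-\chi)F)$ belong to $C^2([0,T];C^\infty(B'))$. The function $S(\chi\xi)$ is smooth. If $U\in L^\infty(0,T;H^j_{loc})$, then $\chi F\in L^\infty(0,T;D(A^{j/2}))$, because $U$ is locally bounded and $f$ is smooth. Therefore $\K(\chi F)\in C([0,T];D(A^{(j+1)/2}))$. By induction on $j$, both $U$ and $F$ belong to $C([0,T];C^\infty(\Omega))$. The equation for $\K(\chi F)$ then gives $U\in C^2([0,T];C^\infty(\Omega))$.
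\end{proof}

\end{document}
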